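\documentclass[aps,prd,superscriptaddress]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand\D{\mathrm{d}}
\newcommand\dv{\operatorname{div}}
\newcommand\K{\mathcal{K}}
\newcommand\F{\mathcal{F}}
\newcommand\Sus{\mathcal{S}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharp Relativistic Extended Uncertainty Principle to All Orders in Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the smallest uncertainty of the relativistic physical momentum of a particle confined to a geodesic ball, for general lapse and shift with timelike time flow. Without expanding in the curvature, we prove that the minimal variance is given by the lowest Dirichlet eigenvalue of an explicit magnetic Schr\"odinger operator. The relative error vanishes as the energy becomes large compared with the inverse radius, uniformly in the mass. For small balls, the optimal constant is not $\pi$, as previously stated. It is the fundamental frequency of a prolate spheroid fixed by the shift, and falls from $\pi$ to the Bessel zero $2.404\ldots$ at an ergosurface. The latter number is the best constant valid for all admissible slicings. The gradient correction is linear, rather than quadratic, in the derivatives of lapse and shift. For the free square root in flat space, we also remove the condition on the energy. There the spheroidal constant is exact for weak shift, and an explicit lower bound lies within $7\%$ of it for every subluminal shift.
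\end{abstract}

\maketitle

\section{Introduction}

Gravity is expected to modify the uncertainty relation at both ends of the length scale. Generalized uncertainty principles model a minimal length \cite{Kempf95}, while extended uncertainty principles model the curvature of the background \cite{Bambi08,Mignemi10}. The latter can be derived without deforming any commutator. One confines the wave function to a geodesic ball of radius $\rho$ and minimizes the standard deviation $\sigma_p$ of the momentum \cite{Schuermann09,Schuermann18,Dabrowski20}. In Euclidean space this gives $\sigma_p\rho\geq\pi\hbar$.

In a spacetime with nonzero shift, the physical momentum differs from the canonical one. Petruzziello and Wagner treated this situation nonrelativistically \cite{Petruzziello21}. Wagner \cite{Wagner22,WagnerThesis} then introduced the relativistic physical momentum and obtained a relation of the form
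\begin{equation}
\sigma_p\rho\geq\pi\hbar\left[1+\rho^2\,(\text{curvature, and gradients of lapse and shift})\right].\label{old}
\end{equation}
It is of second order in the radius, and it rests on the premise that the ground state of the Laplacian minimizes $\sigma_p$. More recently, Sch\"urmann proved the nonperturbative bound $\sigma_p\geq\hbar\sqrt{\lambda_1}$, with $\lambda_1$ the first Dirichlet eigenvalue of the ball, and derived curvature-independent constants from it \cite{Schuermann25a,Schuermann25b}. Those results concern the canonical momentum and do not involve the shift. Relativistic relations based on the standard deviation of the position are known in flat space \cite{Birula19}. To our knowledge, no nonperturbative or sharp result exists for the observable of Ref.~\cite{Wagner22}, which is a nonlocal operator.

The present paper provides one. We reduce the minimization over all states to a local eigenvalue problem, with an error bound that is uniform in the mass and needs no smallness of the curvature; see Eq.~\eqref{main}. Solving this problem for small balls shows that Eq.~\eqref{old} fails at zeroth order whenever the shift is nonzero and subluminal. Equation~\eqref{final} gives the correct constant and its leading gradient correction. At energies of order $\hbar/\rho$, where the reduction does not apply, we prove the bounds \eqref{explicit} and \eqref{exact} by other means.

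Section~\ref{sec:unc} formulates the problem, and section~\ref{sec:red} reduces it to an eigenvalue problem. Explicit results are derived in section~\ref{sec:sol} and discussed in section~\ref{sec:con}. The longer estimates are proved in the appendices. We set $\hbar$ and the speed of light to one.

\section{Uncertainty relation}\label{sec:unc}

\subsection{Background and domain}

Write the metric as
\begin{equation}
\D s^2=-N^2\D t^2+h_{ij}(\D x^i+N^i\D t)(\D x^j+N^j\D t)
\end{equation}
and fix a slice of constant $t$. As in Refs.~\cite{Petruzziello21,Wagner22}, lengths, divergences and the integration measure refer to the effective metric $G_{ij}=h_{ij}/N$. Let $B_\rho$ be the geodesic ball of radius $\rho$ about a point $x_0$. We allow any $\rho\leq\rho_*$, where $\rho_*$ is fixed and smaller than the injectivity radius, and put $B_*=B_{\rho_*}$. All fields are smooth on the closure of $B_*$. A constant rescaling of $t$ does not change $\sigma_p\rho$, so we take $N(x_0)=1$.

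Let $e_a$ be an orthonormal frame, parallel along the geodesics through $x_0$, with coframe $e^a$. The frame components of the shift are $N_a$, and repeated indices are summed. Observers at fixed spatial coordinates move relative to the slice with speed
\begin{equation}
v=\sqrt{N_aN_a/N}.
\end{equation}
Our only further assumption is that $\partial_t$ is timelike on the closure of $B_*$, so that $v\leq v_*<1$ there. The third axis, $z$, points along the shift at $x_0$.

\subsection{Physical momentum operator}

The physical momentum of Ref.~\cite{Wagner22} is, classically, $p_a=\pi_a-N_a\sqrt{m^2+\pi_b\pi_b/N}$, where $\pi_a$ is the canonical momentum and $m\geq0$. We quantize it as
\begin{equation}
p_a=\pi_a-\tfrac12\{N_a,E\},\qquad
\pi_a=-i\left(e_a+\tfrac12\dv e_a\right),\qquad
E^2=m^2+\pi_aN^{-1}\pi_a+V_1.\label{ops}
\end{equation}
Here $\pi_a$ is DeWitt's symmetric operator \cite{DeWitt52}. The smooth function $V_1$ is chosen such that $E^2=m^2-\dv(N^{-1}\operatorname{grad})$.

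The operator $E$ is the nonnegative square root of $E^2$ with Dirichlet conditions on a region $\Omega$, so its domain is $H^1_0(\Omega)$. Since $E$ is nonlocal, the choice of $\Omega$ matters, and we treat two:
\begin{itemize}
\item The \emph{confined root}, $\Omega=B_\rho$, is the one used in Ref.~\cite{Wagner22}.
\item The \emph{free root} does not depend on the ball in which the state is prepared. It has $\Omega=B_*$, or $\Omega=\mathbb R^3$ in flat space with constant lapse and shift.
\end{itemize}
Statements hold for both unless one is named.

\subsection{Standard deviation}

A state is a normalized $\psi\in H^1_0(B_\rho)$. Its momentum variance is
\begin{equation}
\sigma_p^2=\|(p-\langle p\rangle)\psi\|^2+\langle V\rangle,\qquad V=-\Delta-\pi_a\pi_a,
\end{equation}
where norms of vectors include the sum over components. The smooth function $V$ implements the convention of Refs.~\cite{Wagner22,Schuermann25b} that the squared canonical momentum is $-\Delta$. The proofs work equally for $V=0$ or $V_1=0$.

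For $c\in\mathbb R^3$ define
\begin{equation}
s(c)=\inf_\psi\left[\|(p-c)\psi\|^2+\langle V\rangle\right].\label{sdef}
\end{equation}
The bracket equals $\sigma_p^2+|\langle p\rangle-c|^2$. Hence every state obeys $\sigma_p^2\geq s(\langle p\rangle)$, and the optimal constant $\K$ in the relation $\sigma_p\rho\geq\K$ is given by
\begin{equation}
\K^2=\rho^2\inf_c s(c).
\end{equation}

\subsection{The ground state is not optimal}

Consider flat space, a constant shift with $v>0$, and the confined root. Then Eq.~\eqref{ops} is exactly the zeroth-order operator of Ref.~\cite{Wagner22}, and Eq.~\eqref{old} reads $\sigma_p\rho\geq\pi$. Let $\phi_0$ be the ground state of the Laplacian, with $E\phi_0=E_0\phi_0$, and put $\psi_k=e^{ikz}\phi_0$.

The variance of the canonical momentum in $\psi_k$ is $\pi^2/\rho^2$ for all $k$, and that of $E$ is $O(k^2)$. The covariance of $\pi_z$ and $E$ is
\begin{equation}
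\operatorname{Re}\ip{(\pi_z-k)\psi_k}{(E-E_0)\psi_k}=k\operatorname{Re}\ip{\pi_z\phi_0}{i(E-E_0)z\phi_0}+O(k^2).
\end{equation}
Since $\pi_z\phi_0=\frac i2(E^2-E_0^2)z\phi_0$, it follows that
\begin{equation}
\sigma_p^2(\psi_k)=\frac{\pi^2}{\rho^2}-vk\,\big\|(E+E_0)^{1/2}(E-E_0)z\phi_0\big\|^2+O(k^2).
\end{equation}
The norm is nonzero, so any small $k>0$ violates Eq.~\eqref{old}. The minimization therefore has to include moving states, and the estimates have to be uniform in their momentum.

\section{Reduction to an eigenvalue problem}\label{sec:red}

\subsection{Classical momentum field}

Given $c$, set
\begin{equation}
\omega=\sqrt{m^2+|c|^2},
\end{equation}
and assume $\omega>0$. Let $k_a(x)$ be the canonical momentum of a classical particle at $x$ whose physical momentum is $c$:
\begin{equation}
k_a-N_a\varepsilon=c_a,\qquad \varepsilon=\sqrt{m^2+k_ak_a/N},\qquad u_a=\frac{k_a}{N\varepsilon}.\label{class}
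\end{equation}
The unique solution is $k_a=c_a+N_a\varepsilon$ with
\begin{equation}
\varepsilon=\frac{c_aN_a/N+\sqrt{(c_aN_a/N)^2+(1-v^2)(m^2+|c|^2/N)}}{1-v^2}.
\end{equation}
The ratio $\varepsilon/\omega$ is a positive smooth function of $x$ and of the unit vector $(m,c)/\omega$. By compactness, $\varepsilon/\omega$, $\omega/\varepsilon$, $k_a/\omega$ and $u_a$ are bounded with all their derivatives, uniformly in $m$ and $c$. Moreover $Nu_au_a\leq1$, so the matrix $N_au_b$ has norm at most $v_*$.

\subsection{Local part of the momentum operator}

We expand the energy about this classical field, keeping the remainder exactly. Define
\begin{equation}
D_a=\pi_a-k_a,\qquad U=\tfrac12\{u_a,D_a\},\qquad Z=E-\varepsilon-U.
\end{equation}
For any function $f$ one has $\{f,U\}=\{fu_a,D_a\}$. Therefore
\begin{equation}
p_a-c_a=\ell_a+R_a,\qquad R_a=-\tfrac12\{N_a,Z\},\label{split}
\end{equation}
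where $\ell_a=D_a-\frac12\{N_a,U\}$ is the first-order operator
\begin{equation}
\ell_a=-i\left(X_a+\tfrac12\dv X_a\right)-k(X_a),\qquad X_a=e_a-N_au_be_b,\qquad k=k_ae^a.\label{ell}
\end{equation}
The vector fields $X_a$ form a frame because $v_*<1$.

Inserting $\pi_a=D_a+k_a$ into Eq.~\eqref{ops} gives $E^2=\varepsilon^2+\{\varepsilon,U\}+D_aN^{-1}D_a+V_1$. Thus, as quadratic forms on $H^1_0(\Omega)$,
\begin{equation}
\{\varepsilon,Z\}=D_aN^{-1}D_a+V_1-(E-\varepsilon)^2.\label{key}
\end{equation}
The left-hand side carries the large factor $\varepsilon$. The right-hand side contains only $V_1$ and deviations from the classical values. Appendix~\ref{app:root} uses this to bound $R_a$ by $1/\omega$ in suitable norms.

\subsection{Eigenvalue problem and resulting inequality}

Let $\lambda(c)$ be the lowest eigenvalue of the problem
\begin{equation}
(\ell_a\ell_a+V)\phi=\lambda\phi\ \text{ in }B_\rho,\qquad\phi=0\ \text{ on }\partial B_\rho.\label{evp}
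\end{equation}
This is a magnetic Schr\"odinger operator with inverse metric $X_a^iX_a^j$ and vector potential $k$.

Appendix~\ref{app:comp} completes the proof of our main result. \emph{There is a constant $C$, depending only on the background fields on $B_*$, such that for all $\rho\leq\rho_*$, $m\geq0$ and $c\in\mathbb R^3$ with $\rho\omega\geq C$,}
\begin{equation}
\boxed{\;|s(c)-\lambda(c)|\leq C(\rho\omega)^{-1/4}\left(|\lambda(c)|+\rho^{-2}\right).\;}\label{main}
\end{equation}
In particular, every such state with mean momentum $c$ satisfies $\sigma_p^2\geq\lambda(c)$ up to the stated error, whether the particle is massive or massless.

If the ball is much larger than the Compton wavelength, then $\rho\omega\geq m\rho$ is large for all $c$. The result then covers all states and is sharp:
\begin{equation}
|\K^2-\rho^2\lambda_*|\leq C(m\rho)^{-1/4}\left(\rho^2|\lambda_*|+1\right),\qquad\lambda_*=\inf_c\lambda(c).\label{massive}
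\end{equation}
No expansion in the curvature has been made.

If the shift vanishes identically, then $R_a=0$ and $s(c)=\lambda(c)$. The diamagnetic inequality, which states that a vector potential cannot lower the ground-state energy, gives $\lambda_*=\lambda_1(B_\rho)$. This recovers the bound of Ref.~\cite{Schuermann25b} for the metric $G$. Its expansion in $\rho$ contains the Ricci-scalar term of Ref.~\cite{Dabrowski20}.

\section{Explicit solution}\label{sec:sol}

From now on $v$ means $v(x_0)$ unless it is differentiated. We write $a=1-v$, and $j=2.4048\ldots$ is the first zero of the Bessel function $J_0$.

\subsection{Flat space}\label{sec:flat}

Let the lapse and shift be constant on a flat slice, and set $\rho=1$. Then $k$ is constant and can be gauged away. The symbol of the operator \eqref{evp} becomes
\begin{equation}
|A_uq|^2=|q_\perp|^2+(tq_z-vu_\perp\!\cdot q_\perp)^2,\qquad A_u=1-v\hat z\,u^{T},\qquad t=1-vu_z.
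\end{equation}
Denote by $\Lambda(t)$ the lowest Dirichlet eigenvalue of $-\partial_x^2-\partial_y^2-t^2\partial_z^2$ on the unit ball. It is analytic for $t>0$, and $\Lambda'(t)=2t\|\partial_z\phi\|^2>0$, where $\phi$ is the normalized ground state.

The shear $x_\perp\mapsto x_\perp+vu_\perp z/t$ removes $u_\perp$ from the symbol and merely translates the sections of the ball at constant $z$. Schwarz symmetrization of these sections restores the ball. It preserves the norm and does not increase the Dirichlet integral \cite{Polya51}, which we apply after rescaling $z$ by $t$. Hence
\begin{equation}
\lambda(c)\geq\Lambda(1-vu_z)\geq\Lambda(1-v|u|)\geq\Lambda(a),\label{schwarz}
\end{equation}
with equality in the first two steps when $u$ points along $\hat z$.

As $c\to\infty$ along $\hat z$, we have $u\to\hat z$, and the error in Eq.~\eqref{main} vanishes. We define
\begin{equation}
\kappa(v)=\sqrt{\Lambda(1-v)}.
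\end{equation}
Thus $\kappa^2$ is the first Dirichlet eigenvalue of the prolate spheroid with semi-axes $1$, $1$ and $1/(1-v)$. We have shown that
\begin{equation}
\K\leq\kappa(v)\ \text{ for every }m\geq0,\qquad\K=\kappa(v)+O\big((m\rho)^{-1/4}\big)\ \text{ as }m\rho\to\infty.\label{flatres}
\end{equation}

The function $\kappa$ is strictly decreasing, with $\kappa(0)=\pi$ and $\kappa'(0)=-\pi/3$. The spheroid lies inside the infinite unit cylinder and exhausts it as $v\to1$, so $\kappa(v)\to j$ in that limit. Using $\phi_0$ as a trial function gives
\begin{equation}
\kappa(v)^2\leq\frac{\pi^2}{3}(2+a^2).\label{upper}
\end{equation}

The effect has a simple origin. For a fast packet moving along the shift, $E\approx\pi_z$, and so the spread of $p_z=\pi_z-vE$ is reduced by the factor $1-v$.

\subsection{Flat space at arbitrary energy}

For the free root we can prove lower bounds without error terms and without any condition on $m$ or $c$. Here $E=\sqrt{m^2+\pi_a\pi_a}$ is a Fourier multiplier.

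At fixed $\pi_\perp$, the function $\pi_z-vE-c_z$ increases in $\pi_z$ with slope at least $a$. It has a single zero $\pi_0(\pi_\perp)$, which grows at most linearly. Therefore
\begin{equation}
\|(p_z-c_z)\psi\|\geq a\|(\pi_z-\pi_0(\pi_\perp))\psi\|.
\end{equation}
Let $g(z)$ be the $L^2(\mathbb R^2)$ norm of $\psi(\cdot,z)$, so that $g\in H^1_0(-1,1)$. As $\pi_0(\pi_\perp)$ is self-adjoint on $L^2(\mathbb R^2)$, we have $gg'=\operatorname{Re}\ip{\psi}{(\partial_z-i\pi_0)\psi}_{\mathbb R^2}$. This implies $\|g'\|\leq\|(\pi_z-\pi_0)\psi\|$. The section at height $z$ is a disk with first eigenvalue $j^2/(1-z^2)$. Together, these facts give
\begin{equation}
\|(p-c)\psi\|^2\geq\int_{-1}^1\left(a^2g'^2+\frac{j^2g^2}{1-z^2}\right)\D z.
\end{equation}

By Barta's argument \cite{Barta37}, the integral is at least the infimum of $-a^2f''/f+j^2/(1-z^2)$ for any smooth $f>0$ on $(-1,1)$. Choose $f=(1-z^2)e^{-\beta z^2/2}$ with $\beta+2=\sqrt{6+j^2/a^2}$. Then
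\begin{equation}
-a^2\frac{f''}{f}+\frac{j^2}{1-z^2}=j^2+a^2(\beta+2)+\frac{a^2\beta^2z^4}{1-z^2}.
\end{equation}
Consequently, for all states, all $m\geq0$ and all $v<1$,
\begin{equation}
\sigma_p^2\rho^2\geq j^2+a\sqrt{j^2+6a^2}.\label{explicit}
\end{equation}
Since $a\sqrt{j^2+6a^2}\geq a^2\sqrt{j^2+6}\geq a^2j^2/2$, Eq.~\eqref{upper} shows that the right-hand side is at least $3j^2\kappa^2/2\pi^2$. Thus $0.93\,\kappa(v)\leq\K\leq\kappa(v)$.

For weak shift the remaining gap can be closed. Appendix~\ref{app:exact} proves that, for all states and all $m\geq0$,
\begin{equation}
\sigma_p\rho\geq\kappa(v)\qquad\text{if }v\leq\tfrac1{40}.\label{exact}
\end{equation}
By Eq.~\eqref{flatres}, this constant is optimal for each mass.

\subsection{Small balls in curved spacetime}

Return to a general background, and use normal coordinates rescaled by $\rho$. The components of $X_a$ differ from those of $A_u$, with $u=u(x_0)$, by $O(\rho)$. The divergence terms, the potential and the change of measure are also $O(\rho)$. Therefore, uniformly in $m$ and $c$,
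\begin{equation}
\rho^2\lambda(c)=[1+O(\rho)]\,\mu(u,F).\label{freeze}
\end{equation}
Here $\mu(u,F)$ is the lowest Dirichlet eigenvalue of $|A_u(-i\nabla-\mathcal A)|^2$ on the unit ball, and $F=\D\mathcal A$ is the rescaled two-form $\D k$.

To find $F$, differentiate Eq.~\eqref{class} at $x_0$. This gives
\begin{equation}
(\delta_{ab}-N_au_b)\,\partial_ik_b=\varepsilon T_{ia},\qquad T_{ia}=\partial_iN_a-\tfrac12|u|^2N_a\partial_iN.
\end{equation}
Since $\D e^a=0$ at $x_0$, we obtain
\begin{equation}
F=\tau\,[f(u)+O(\rho)],\qquad\tau=\rho^2\varepsilon(x_0),\qquad f_{ia}(u)=T_{ia}+\frac{T_{ib}u_bN_a}{1-vu_z}-(i\leftrightarrow a).\label{field}
\end{equation}

Now let $\rho\to0$ with $m\rho^2\to0$, which includes any fixed mass. We can choose $c$ along $\hat z$ such that $\rho\omega\to\infty$, $m/\omega\to0$ and $\rho^2\omega\to0$. Then $u\to\hat z$ and $F\to0$, so $\limsup\K\leq\kappa(v)$.

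For the lower bounds, take almost minimizing $c$ and $\psi$ and pass to subsequences. If $\rho\omega\to\infty$, then Eqs.~\eqref{main}, \eqref{schwarz} and \eqref{freeze}, with the diamagnetic inequality, give $\liminf\K\geq\kappa(v)$.

Otherwise $m$ and $c$ converge in the rescaled units. The commutator bound \eqref{comm} then gives
\begin{equation}
\|N^{-1/2}\pi\psi\|\leq O(1)+v_*\|E\psi\|\leq O(1)+v_*\|N^{-1/2}\pi\psi\|.
\end{equation}
So the states are bounded in $H^1_0$, and a subsequence converges weakly there and strongly in $L^2$. The transverse components of the shift tend to zero on the ball. Hence $(p_\perp-c_\perp)\psi$ converges weakly on the ball to its flat counterpart, whose norm is at least $j$.

For the free root we can say more, because the rescaled regions $\Omega$ exhaust $\mathbb R^3$. Absorb the measure into the wave function and extend $E$ by zero. Then $E^2\chi\to(m^2-\Delta)\chi$ for all $\chi$ in the core $C_c^\infty(\mathbb R^3)$, which implies strong resolvent convergence \cite{Kato}. Writing $E\chi=E(E^2+1)^{-1}(E^2+1)\chi$ shows that $E\chi\to\sqrt{m^2-\Delta}\,\chi$. All components of $(p-c)\psi$ therefore converge weakly. By lower semicontinuity of the norm, Eqs.~\eqref{explicit} and \eqref{exact} carry over to the limit.

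In summary, as $\rho\to0$ and $m\rho^2\to0$ in any admissible background,
\begin{equation}
j\leq\liminf\K\leq\limsup\K\leq\kappa(v).\label{universal}
\end{equation}
If in addition $m\rho\to\infty$, then $\K\to\kappa(v)$. For the free root, $\liminf\K\geq0.93\,\kappa(v)$ for all masses, and $\K\to\kappa(v)$ for all masses when $v\leq1/40$.

Every value $v<1$ occurs already in Minkowski space. Thus $j$ is the best small-ball constant that is independent of lapse and shift.

\subsection{Corrections}

Let $0<v<1$ and $b=m\rho^2$, and consider the limit $b\to0$, $m\rho\to\infty$. Now $u$ ranges over the open unit ball, and $\tau=b\gamma$ with $\gamma=(1-|u|^2)^{-1/2}$. At $u=\hat z$, the two-form in Eq.~\eqref{field} becomes
\begin{equation}
\F=f(\hat z)=\left.\left(\D w+\frac{\D v\wedge w}{1-v}\right)\right|_{x_0},\qquad w=\frac{N_ae^a}{\sqrt N}.\label{calF}
\end{equation}

Let $\phi_u$ be the normalized ground state at zero field. Substituting $\psi=\phi_u(1+i\tau\vartheta+\dots)$ in analytic perturbation theory \cite{Kato} gives, uniformly for bounded $\mathcal A$,
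\begin{equation}
\mu(u,\tau\,\D\mathcal A)=\mu(u,0)+\tau^2\inf_\vartheta\int\phi_u^2\,|A_u(\mathcal A-\nabla\vartheta)|^2\,\D^3x+O(\tau^3).\label{pert}
\end{equation}
The coefficient of $\tau^2$ is continuous in $u$ and $\mathcal A$. Let $\Sus$ be its value for $u=\hat z$ and $\D\mathcal A=\F$. It is a quadratic form in $\F$ whose coefficients depend only on $v$. It is positive definite, since a limit of gradients is closed.

Assume first that $\F\neq0$. Along an almost minimizing sequence $\mu(u,F)\to\kappa^2$, so Eq.~\eqref{schwarz} forces $u\to\hat z$. We claim that also $\tau\to0$.

Put $d_i=-i\partial_i-\mathcal A_i$. The commutator $[d_i,d_l]=iF_{il}$ gives $|\ip{\psi}{F_{il}\psi}|\leq2\|d_i\psi\|\|d_l\psi\|$, so $\tau\to\infty$ would imply $\mu\to\infty$. A finite limit $\tau_0>0$ would imply $\mu(\hat z,\tau_0\F)=\mu(\hat z,0)$. The ratio of the two ground states would then be covariantly constant, which is impossible in a nonzero field. This proves the claim.

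Equations~\eqref{schwarz} and \eqref{pert}, with $1-|u|=1/(2\gamma^2)+O(\gamma^{-4})$, now give
\begin{equation}
\mu(u,F)\geq\kappa^2+[1+o(1)]\left(\frac{v\Lambda'(a)}{2\gamma^2}+b^2\gamma^2\Sus\right)\geq\kappa^2+[1+o(1)]\,b\sqrt{2v\Lambda'(a)\Sus}.
\end{equation}
Both steps are asymptotic equalities for $u$ along $\hat z$ and $\gamma^4=v\Lambda'(a)/(2b^2\Sus)$. If $\F=0$, take $u$ along $\hat z$ and $\gamma^{-2}=\delta b$ with $\delta$ arbitrarily small. This shows that the infimum of $\mu$ is $\kappa^2+o(b)$.

It remains to insert this into Eqs.~\eqref{massive} and \eqref{freeze}, using $\Lambda'(a)=2\kappa|\kappa'|$ and $\rho=o(b)$. The sharp relation is
\begin{equation}
\boxed{\;\inf_\psi\sigma_p\rho=\kappa(v)+m\rho^2\sqrt{\frac{v\,|\kappa'(v)|\,\Sus}{\kappa(v)}}+o(m\rho^2)+O\big((m\rho)^{-1/4}\big).\;}\label{final}
\end{equation}
If $|\F|\sim1/L$, the second term dominates the errors for $(L/\rho)^{4/5}\ll m\rho\ll L/\rho$. It is homogeneous of degree one in the gradients, whereas the corresponding terms of Eq.~\eqref{old} are quadratic. The reason is that the optimal velocity itself depends on the gradients. A faster packet has a smaller longitudinal spread but feels a stronger gravitomagnetic field.

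As $v\to0$ the ground state becomes radial. In the symmetric gauge the infimum in Eq.~\eqref{pert} is then attained at $\vartheta=0$, and
\begin{equation}
\Sus\to\frac\xi4|\F|^2,\qquad|\F|^2=\tfrac12\F_{ab}\F_{ab},\qquad\xi=2\int z^2\phi_0^2\,\D^3x=\frac{2\pi^2-3}{9\pi^2}.
\end{equation}
The correction in Eq.~\eqref{final} thus approaches $\frac12m\rho^2|\F|\sqrt{\xi v/3}$.

If $v(x_0)=0$ exactly, then $A_u=1$ and $f(u)=\D w$ for all $u$. The same argument selects $\gamma=1$ and yields
\begin{equation}
\K^2=\pi^2+\frac\xi4b^2|\D w|^2+o(b^2)+O\big(\rho+(m\rho)^{-1/4}\big).
\end{equation}
For a rigidly rotating shift this agrees with the shift term of Refs.~\cite{Petruzziello21,Wagner22}. The symmetric part of $\nabla_aN_b$, which also appears there, is removed by the phase of the optimal state.

\subsection{Kerr black hole}

Consider a Kerr black hole of mass $M$ and angular momentum $J=Ma_J>0$ in Boyer--Lindquist coordinates. The shift is azimuthal, and
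\begin{equation}
v=\frac{2Jr\sin\theta}{(r^2+a_J^2\cos^2\theta)\sqrt{r^2-2Mr+a_J^2}}.
\end{equation}
This is less than one outside the ergosurface and, off the axis, equals one on it. The constant $\kappa(v)$ thus goes from $\pi$ at infinity to $j$ at the ergosurface. For example, $v=1/3$ at $r=3M$ in the equatorial plane of an extremal black hole. Equations~\eqref{upper} and \eqref{explicit} then give $2.77<\kappa<2.84$.

With $\varpi=\sqrt{G_{\varphi\varphi}}$ we have $w=-v\varpi\,\D\varphi$. Equation~\eqref{calF} gives $|\F|=v\,|\nabla\ln[v\varpi/(1-v)]|$. To leading order at large $r$, the two terms of Eq.~\eqref{final} become
\begin{equation}
\K\simeq\pi\left(1-\frac{2J\sin\theta}{3r^2}\right)+\frac{m\rho^2J^{3/2}}{r^4}\sqrt{\frac{2\xi}3\sin\theta\,(1+3\cos^2\theta)}.
\end{equation}
Rotation therefore lowers the bound at first order in $J$, by an amount that survives as the ball shrinks.

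\section{Conclusion}\label{sec:con}

We have reduced the relativistic extended uncertainty principle to the local eigenvalue problem \eqref{evp}. The reduction holds to all orders in the curvature and in the gradients of lapse and shift, with an error controlled by the ratio of wavelength to radius. For small balls it replaces the constant $\pi$ by $\kappa(v)$, and the quadratic gradient terms by a linear one built from the single two-form $\F$. The best constant common to all admissible slicings is $j$.

Three limitations remain. First, when $m\rho$ stays bounded, we have identified the optimal constant only for the free root and $v\leq1/40$. For larger $v$ it is bracketed within $7\%$, and for the confined root by Eq.~\eqref{universal}. Second, the interior of ergoregions is not covered, because Eq.~\eqref{class} need not have a unique solution there. Third, the observable $p_a$ depends on the lapse, the shift and the frame. The constant $j$ is independent of lapse and shift, but a fully covariant relation, as envisaged in Ref.~\cite{Wagner22}, would require a different observable.

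\appendix

\section{Estimates for the square root}\label{app:root}

In appendices~\ref{app:root} and \ref{app:comp} we measure lengths in units of $\rho$. The ball becomes the unit ball $B$ in normal coordinates. The background fields and their derivatives are bounded uniformly for $\rho\leq\rho_*$. The symbols $\lesssim$, $\asymp$ and $O$ hide constants that are independent of $\rho$, $m$ and $c$, and $\omega$ is assumed large. We use the norms
\begin{equation}
\|\psi\|_1=\|\psi\|+\|D\psi\|,\qquad\|\psi\|_2=\|\psi\|_1+\|DD\psi\|.
\end{equation}

\emph{Commutators.} For smooth real $f$,
\begin{equation}
\|[E,f]\|\lesssim\|f\|_{C^2}.\label{comm}
\end{equation}
Such estimates go back to Calder\'on \cite{Calderon65}; see Ref.~\cite{Constantin17} for the Dirichlet Laplacian. We give a proof to show the uniformity in $m$ and $\Omega$.

We may replace $E$ by $\tilde E=\sqrt{E^2+1}$, since $\|\tilde E-E\|\leq1$. The operator $Q=i[\tilde E^2,f]$ is symmetric and of first order, so $\|Q\psi\|\lesssim\|f\|_{C^2}\|\tilde E\psi\|$. Heinz's inequality \cite{Heinz51} turns this into
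\begin{equation}
|\ip\chi{Q\psi}|\lesssim\|f\|_{C^2}\|\tilde E^{1/2}\chi\|\|\tilde E^{1/2}\psi\|.
\end{equation}
From $\{\tilde E,i[\tilde E,f]\}=Q$ we have, weakly, $i[\tilde E,f]=\int_0^\infty e^{-t\tilde E}Qe^{-t\tilde E}\D t$. Since $\int_0^\infty\|\tilde E^{1/2}e^{-t\tilde E}\psi\|^2\D t=\frac12\|\psi\|^2$, Eq.~\eqref{comm} follows by the Cauchy--Schwarz inequality.

\emph{Equivalence of norms.} Let $\psi\in H^1_0(\Omega)$ and $\theta\in\{0,1\}$. Put $\eta=(E-\varepsilon)\psi$ and $y_a=D_a\psi-\theta N_a\eta$. We claim that
\begin{equation}
\|\eta\|\lesssim\|y\|+\|\psi\|.\label{eta}
\end{equation}
Both $[E,\varepsilon]$ and $[\pi_a,k_a/N]$ have norm $O(\omega)$. Hence, for $\chi\in H^1_0(\Omega)$,
\begin{equation}
\ip{(E+\varepsilon)\chi}\eta=\ip{(\pi_a+k_a)\chi}{N^{-1}D_a\psi}+O(\omega)\|\chi\|\|\psi\|.
\end{equation}
Substituting $D_a\psi=y_a+\theta N_a\eta$ gives
\begin{equation}
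|\ip{T\chi}\eta|\lesssim\left(\|E\chi\|+\omega\|\chi\|\right)\|y\|+\omega\|\chi\|\|\psi\|+\|\chi\|\|\eta\|,\label{test}
\end{equation}
where
\begin{equation}
T=\left(E-\tfrac\theta2\{N_a/N,\pi_a\}\right)+\left(\varepsilon-\theta N_ak_a/N\right).
\end{equation}
We have $\|\frac12\{N_a/N,\pi_a\}\chi\|\leq v_*\|E\chi\|+O(1)\|\chi\|$. By the Kato--Rellich theorem \cite{Kato}, the first bracket is self-adjoint on $H^1_0(\Omega)$ and bounded below by $-O(1)$. The second bracket lies between $(1-v_*)\varepsilon$ and $2\varepsilon$. Thus $T\gtrsim\omega$.

Choose $\chi=T^{-1}\eta$. Then $\omega\|\chi\|\lesssim\|\eta\|$, and $(1-v_*)\|E\chi\|\leq\|\eta\|+O(\omega)\|\chi\|\lesssim\|\eta\|$. The last term of Eq.~\eqref{test} is $O(\|\eta\|^2/\omega)$ and can be absorbed. This proves Eq.~\eqref{eta}.

Next, note that
\begin{equation}
(p_a-c_a)\psi=D_a\psi-N_a\eta-\tfrac12[E,N_a]\psi,\qquad\ell_a=(\delta_{ab}-N_au_b)D_b+O(1).
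\end{equation}
Using Eq.~\eqref{eta} with both values of $\theta$, we find
\begin{equation}
\|(E-\varepsilon)\psi\|\lesssim\|\psi\|_1,\qquad\|(p-c)\psi\|+\|\psi\|\asymp\|\psi\|_1\asymp\|\ell\psi\|+\|\psi\|.\label{equiv}
\end{equation}

\emph{The remainder.} Let $\psi_t=e^{-t\varepsilon}\psi$. For $n=1,2$ we have $\|\psi_t\|_n\lesssim(1+t\omega)^ne^{-t\min\varepsilon}\|\psi\|_n$, and $\min\varepsilon\gtrsim\omega$. Differentiation in $t$ gives
\begin{equation}
\ip\chi{Z\psi}=\int_0^\infty\ip{\chi_t}{\{\varepsilon,Z\}\psi_t}\,\D t.
\end{equation}
By Eqs.~\eqref{key} and \eqref{equiv}, the integrand is $O(\|\chi_t\|_1\|\psi_t\|_1)$.

If $\psi\in H^2_0(B)$, then $U\psi\in H^1_0(B)$. Writing $(E-\varepsilon)^2=(E-\varepsilon)(U+Z)$ in Eq.~\eqref{key} gives, weakly,
\begin{equation}
(EZ+Z\varepsilon)\psi=Y\psi,\qquad Y=D_aN^{-1}D_a+V_1-(E-\varepsilon)U,
\end{equation}
with $\|Y\psi\|\lesssim\|\psi\|_2$. As $E\geq0$, this is solved by $Z\psi=\int_0^\infty e^{-tE}Y\psi_t\,\D t$.

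Each of the two integrals supplies a factor $1/\omega$. Together with Eqs.~\eqref{split} and \eqref{equiv}, we obtain for $\chi,\psi\in H^1_0(B)$
\begin{equation}
\|R\psi\|\lesssim\|\psi\|_1,\qquad|\ip\chi{R_a\psi}|\lesssim\frac{\|\chi\|_1\|\psi\|_1}\omega,\qquad\|R\psi\|\lesssim\frac{\|\psi\|_2}\omega\ \text{ if }\psi\in H^2_0(B).\label{rem}
\end{equation}

\section{Comparison of $s(c)$ and $\lambda(c)$}\label{app:comp}

Adding a constant to $V$ shifts $s$ and $\lambda$ equally, so we may assume $V\geq1$. Define the four-component operators $S=(p-c,\sqrt V)$ and $L=(\ell,\sqrt V)$, and let $H=L^*L$ be the operator in Eq.~\eqref{evp}. Then $S-L=(R,0)$ and $\|S\psi\|\asymp\|L\psi\|\asymp\|\psi\|_1$. A bump function of width $\omega^{-1/2}$ multiplied by $e^{ik(x_0)\cdot x}$ shows that $1\leq\lambda\lesssim\omega$.

\emph{Regularity.} For $\phi\in H^2\cap H^1_0(B)$ we need
\begin{equation}
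\|\phi\|_2\lesssim\|H\phi\|+\omega^{1/2}\|\phi\|_1.\label{reg}
\end{equation}
We follow the classical integration by parts \cite{Grisvard}, keeping track of the magnetic field. By density, $\phi$ may be taken smooth.

Put $d_i=-i\partial_i-k_i$ and $g^{ij}=X_a^iX_a^j$. Then $H=g^{ij}d_id_j$ up to terms of lower order in $d$ with bounded coefficients. The commutators $[d_i,d_j]$ and their derivatives are $O(\omega)$. Consider
\begin{equation}
I=\int_Bg^{ij}g^{kl}\left(\overline{d_id_k\phi}\;d_jd_l\phi-\overline{d_ld_k\phi}\;d_id_j\phi\right)\D^3x.
\end{equation}
In each term, move the outer derivative from the first factor to the second. Derivatives of $g^{ij}$ contribute $O(\|\phi\|_1\|\phi\|_2)$. The third derivatives combine into $d_i[d_j,d_l]\phi+[d_i,d_l]d_j\phi$ and contribute $O(\omega\|\phi\|_1^2)$.

For the boundary term write $\phi=r\tilde\phi$ with $r=(1-|x|^2)/2$. On $\partial B$ we have $d_k\phi=i\nu_k\tilde\phi$, where $\nu_k=x_k$. Up to a phase, the boundary integrand is
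\begin{equation}
\overline{\tilde\phi}\,\left(\nu^j\nu^l-\nu^k\nu_kg^{jl}\right)d_jd_l\phi,\qquad\nu^j=g^{jk}\nu_k.
\end{equation}
The bracket annihilates $\nu$, so only the term in which both derivatives act on $r$ survives. The integrand is therefore $O(|d\phi|^2)$.

Since $|\nabla|\chi||\leq|d\chi|$, every $\chi\in H^1(B)$ obeys the trace inequality
\begin{equation}
\oint_{|x|=r_0}|\chi|^2\lesssim\|\chi\|\|\chi\|_1,\qquad\tfrac12\leq r_0\leq1.\label{trace}
\end{equation}
Altogether $|I|\lesssim\|\phi\|_1\|\phi\|_2+\omega\|\phi\|_1^2$. The first term of $I$ controls $\|dd\phi\|^2$, and the second equals $\|g^{ij}d_id_j\phi\|^2$. This proves Eq.~\eqref{reg}.

\emph{Boundary layer.} Let $\zeta$ be a cutoff that equals one for $|x|<1-2/\omega$ and zero for $|x|>1-1/\omega$, with $n$th derivatives $O(\omega^n)$. Denote by $\|\cdot\|_{\rm sh}$ the $L^2$ norm on the shell $1-2/\omega<|x|<1$. Equation~\eqref{trace} and the radial Poincar\'e inequality for $|\phi|$ give
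\begin{equation}
\|\chi\|_{\rm sh}^2\lesssim\omega^{-1}\|\chi\|\|\chi\|_1\ \text{ for }\chi\in H^1,\qquad\|\phi\|_{\rm sh}\lesssim\omega^{-1}\|D\phi\|_{\rm sh}\ \text{ for }\phi\in H^1_0.\label{shell}
\end{equation}

\emph{Upper bound.} Let $\phi$ be a normalized ground state of $H$. Then $\|\phi\|_1\lesssim\sqrt\lambda$, and Eq.~\eqref{reg} gives $\|\phi\|_2\lesssim\sqrt{\omega\lambda}$. By Eq.~\eqref{shell}, $\|D\phi\|_{\rm sh}\lesssim\omega^{-1/4}\sqrt\lambda$, and hence
\begin{equation}
\|(1-\zeta)\phi\|\lesssim\omega^{-3/4},\qquad\|(1-\zeta)\phi\|_1\lesssim\omega^{-1/4}\sqrt\lambda,\qquad\|\zeta\phi\|_2\lesssim\omega^{3/4}\sqrt\lambda.
\end{equation}
The last estimate in Eq.~\eqref{rem} now yields
\begin{equation}
\|S\zeta\phi\|\leq\|L\phi\|+\|L(1-\zeta)\phi\|+\|R\zeta\phi\|\leq\sqrt\lambda\,\big[1+O(\omega^{-1/4})\big].
\end{equation}
Thus $s\leq\lambda[1+O(\omega^{-1/4})]$.

\emph{Lower bound.} Let $\psi$ be any state and put $\chi=LH^{-1}\psi$, extended by zero outside $B$. Then $\ip\chi{L\psi}=1$ and $\|\chi\|\leq\lambda^{-1/2}$. Equation~\eqref{reg} gives $\|\chi\|_1\lesssim\sqrt{\omega/\lambda}$. By Eq.~\eqref{shell},
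\begin{equation}
\|(1-\zeta)\chi\|\lesssim\omega^{-1/4}\lambda^{-1/2},\qquad\|\zeta\chi\|_1\lesssim\omega^{3/4}\lambda^{-1/2}.
\end{equation}
Use the first estimate in Eq.~\eqref{rem} for the part $(1-\zeta)\chi$ and the second for $\zeta\chi$. This gives
\begin{equation}
1=\ip\chi{S\psi}-\ip\chi{(S-L)\psi}\leq\lambda^{-1/2}\big[1+O(\omega^{-1/4})\big]\|S\psi\|.
\end{equation}
Thus $s\geq\lambda[1-O(\omega^{-1/4})]$. Removing the constant added to $V$ and restoring $\rho$ gives Eq.~\eqref{main}.

\section{Exact constant for weak shift}\label{app:exact}

We work in flat space with the free root, $\rho=1$ and $0<v\leq1/40$. The case $v=0$ is the Euclidean relation. Given $c$, let $k$ solve Eq.~\eqref{class}, with $k=0$ if $\omega=0$. Remove the factor $e^{ik\cdot x}$ from $\psi$, so that the canonical momentum is $k+q$.

Define the convex function $P(\pi)=E(\pi)-\pi_z\geq0$, and let $\delta P(q)=P(k+q)-P(k)$. The symbol of $|p-c|^2$ satisfies
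\begin{equation}
|q_\perp|^2+(aq_z-v\,\delta P)^2\geq s_0+2av\,g,\qquad s_0=|q_\perp|^2+a^2q_z^2,\qquad g=-q_z\,\delta P.
\end{equation}
As $E$ has Lipschitz constant one, $g\geq q_z^2-|q_z||q|\geq-|q|^2/4$.

\emph{A four-point inequality.} Fix $q$ with $q_z\neq0$. Let $q_n$, $n=1,\dots,4$, be the points $(\pm q_\perp,\pm q_z)$. Write $E_n$, $P_n$ for the values at $k+q_n$ and $E_0$, $P_0$ for those at $k$. Put $g_n=g(q_n)$ and $\Gamma=E_0+|q|$. We have
\begin{equation}
P_n-P_0=q_n\cdot(\bar u_n-\hat z),\qquad\bar u_n=\frac{2k+q_n}{E_n+E_0}.
\end{equation}
Since $|\bar u_n|\leq1$,
\begin{equation}
|\bar u_n-\hat z|^2\leq2(1-\bar u_n\cdot\hat z)=2\,\frac{P_n+P_0}{E_n+E_0}.
\end{equation}
Moreover $E_n+E_0\geq\max(E_0,|q|)\geq\Gamma/2$, and convexity gives $4P_0\leq\sum_nP_n$. Therefore
\begin{equation}
\sum_ng_n^2\leq\frac{8|q|^2q_z^2}\Gamma\sum_nP_n.
\end{equation}
For two points $\pm$ with the same transverse part and longitudinal parts $\pm|q_z|$, we have $E_+^2-E_-^2=4k_z|q_z|$ and $E_\pm\leq\Gamma$. Hence
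\begin{equation}
g_++g_-=|q_z|(P_--P_+)=2q_z^2\,\frac{P_++P_-}{E_++E_-}\geq\frac{q_z^2}\Gamma(P_++P_-).
\end{equation}
Combining the last two displays,
\begin{equation}
\sum_ng_n^2\leq8|q|^2\sum_ng_n.\label{four}
\end{equation}

\emph{The spectral gap.} The remaining step adapts the idea behind Thirring's lower bound for ground-state energies \cite{Thirring}. Let $\phi$ be the Dirichlet ground state for the symbol $s_0$, with eigenvalue $\kappa^2\leq\pi^2$. Write $\psi=\alpha\phi+\chi$ with $\chi\perp\phi$.

The second Dirichlet eigenvalue of the unit ball is $(4.49\ldots)^2>2\pi^2$, and $s_0\geq a^2|q|^2$. So the second eigenvalue for $s_0$ exceeds $2\pi^2a^2$. Denoting Fourier transforms by hats, we get
\begin{equation}
\int(s_0-\kappa^2)|\hat\psi|^2=\int(s_0-\kappa^2)|\hat\chi|^2\geq\left(1-\frac1{2a^2}\right)\int s_0|\hat\chi|^2\geq\int W|\hat\chi|^2,\qquad W=\left(a^2-\tfrac12\right)|q|^2.
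\end{equation}
Put $h=2av\,g$. For $v\leq1/40$ one has $a^2-\frac12\geq\frac{33}2av$, and therefore $W+h\geq16av|q|^2$. Minimizing pointwise over $\hat\chi$ gives
\begin{equation}
W|\hat\chi|^2+h\,|\alpha\hat\phi+\hat\chi|^2\geq|\alpha\hat\phi|^2\left(h-\frac{h^2}{W+h}\right)\geq2av\,|\alpha\hat\phi|^2\left(g-\frac{g^2}{8|q|^2}\right).
\end{equation}
The function $|\hat\phi|^2$ takes the same value at the four points $q_n$. By Eq.~\eqref{four}, the right-hand side has a nonnegative integral. Hence $\|(p-c)\psi\|^2\geq\kappa^2$ for every $c$, which proves Eq.~\eqref{exact}.

\begin{thebibliography}{99}
\bibitem{Kempf95} A. Kempf, G. Mangano and R. B. Mann, Phys. Rev. D \textbf{52}, 1108 (1995).
\bibitem{Bambi08} C. Bambi and F. R. Urban, Class. Quantum Grav. \textbf{25}, 095006 (2008).
\bibitem{Mignemi10} S. Mignemi, Mod. Phys. Lett. A \textbf{25}, 1697 (2010).
\bibitem{Schuermann09} T. Sch\"urmann and I. Hoffmann, Found. Phys. \textbf{39}, 958 (2009).
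\bibitem{Schuermann18} T. Sch\"urmann, Found. Phys. \textbf{48}, 716 (2018).
\bibitem{Dabrowski20} M. P. Dabrowski and F. Wagner, \emph{Asymptotic generalized extended uncertainty principle}, arXiv:2006.02188.
\bibitem{Petruzziello21} L. Petruzziello and F. Wagner, \emph{Gravitationally induced uncertainty relations in curved backgrounds}, arXiv:2101.05552.
\bibitem{Wagner22} F. Wagner, \emph{Relativistic extended uncertainty principle from spacetime curvature}, arXiv:2111.15583.
\bibitem{WagnerThesis} F. Wagner, \emph{Modified uncertainty relations from classical and quantum gravity}, arXiv:2210.05281.
\bibitem{Schuermann25a} T. Sch\"urmann, \emph{Intrinsic Heisenberg lower bounds on Schwarzschild and Weyl-class spacelike slices}, arXiv:2509.19099.
\bibitem{Schuermann25b} T. Sch\"urmann, \emph{Intrinsic Heisenberg-type lower bounds on spacelike hypersurfaces in general relativity}, arXiv:2510.01628.
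\bibitem{Birula19} I. Bialynicki-Birula and Z. Bialynicka-Birula, \emph{Heisenberg uncertainty relation for relativistic electrons}, arXiv:1903.11575.
\bibitem{DeWitt52} B. S. DeWitt, Phys. Rev. \textbf{85}, 653 (1952).
\bibitem{Polya51} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics} (Princeton University Press, 1951).
\bibitem{Barta37} J. Barta, C. R. Acad. Sci. Paris \textbf{204}, 472 (1937).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, 1976), Chaps. V, VII and VIII.
\bibitem{Calderon65} A. P. Calder\'on, Proc. Natl. Acad. Sci. USA \textbf{53}, 1092 (1965).
\bibitem{Constantin17} P. Constantin and M. Ignatova, \emph{Remarks on the fractional Laplacian with Dirichlet boundary conditions and applications}, arXiv:1511.00147.
\bibitem{Heinz51} E. Heinz, Math. Ann. \textbf{123}, 415 (1951); T. Kato, Math. Ann. \textbf{125}, 208 (1952).
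\bibitem{Grisvard} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains} (Pitman, 1985), Chap. 3.
\bibitem{Thirring} W. Thirring, \emph{A Course in Mathematical Physics 3: Quantum Mechanics of Atoms and Molecules} (Springer, 1981), Sec. 3.5.
\end{thebibliography}

\end{document}
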